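\documentclass[10pt]{amsart}

\usepackage[sc]{mathpazo}
\usepackage{mathtools}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{example}[proposition]{Example}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\PD}{PD}

\title{Branched Covers, Characteristic Surfaces, and Immersed Spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
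We solve the Hurwitz existence problem for simple branched covers of $S^4$ with nodal branch set in every degree $d\geq 250$. A closed oriented 4-manifold $X$ has such a cover ramified along a copy of a given surface $\Sigma$ if and only if the Riemann--Hurwitz formula holds and $\Sigma$ embeds in $X$ as a characteristic surface of self-intersection $-\sigma(X)$. We use this to determine which 4-manifolds are simple covers of $S^4$ branched over immersed 2-spheres. The answer depends on the smooth structure, and one sphere suffices once $\chi(X)\geq 498$.
\end{abstract}

\maketitle

\section{Introduction}\label{section:introduction}

Alexander \cite{alexander} proved that every closed oriented PL manifold is a branched cover of a sphere, and much work since has gone into simplifying the branch set. In dimension 3, Hilden, Hirsch, and Montesinos \cite{hilden,hirsch,montesinos74} showed that it can be taken to be a knot. In dimension 4, Piergallini \cite{piergallini} showed that there is always a simple 4-fold cover branched over a surface with nodes, i.e., transverse double points. Iori and Piergallini \cite{iori-piergallini} removed the nodes using a fifth sheet, and Piergallini and Zuddas \cite{piergallini-zuddas} proved relative versions. These theorems do not let one choose the surface. In particular, they leave open which 4-manifolds are branched over 2-spheres. The general question is the 4-dimensional form of the Hurwitz existence problem: given a 4-manifold, a surface, and a degree, is there a simple cover with these data?

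Let $X$ be a smooth, closed, connected, oriented 4-manifold. As in \cite{piergallini}, the branch set of a simple cover $p:X\to S^4$ may have nodes. It is the immersed image of the \emph{ramification surface} $R\subseteq X$, the set of critical points of $p$. Surfaces are closed, but need not be connected or orientable. A smoothly embedded surface $R\subseteq X$ is \emph{characteristic} if it is Poincar\'e dual to $w_2(X)$, and $R\cdot R\in\Z$ denotes its total normal Euler number. We answer the question above in all large degrees.

\begin{theorem}\label{thm:main}
Let $\Sigma$ be a non-empty closed surface and let $d\geq 250$. There is a simple branched cover $X\to S^4$ of degree $d$ whose ramification surface is diffeomorphic to $\Sigma$ if and only if
\begin{enumerate}[label=(\roman*)]
\item $\chi(X)+\chi(\Sigma)=2d$, and
\item $\Sigma$ embeds smoothly in $X$ as a characteristic surface $R$ with $R\cdot R=-\sigma(X)$.
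\end{enumerate}
\end{theorem}

Taking $\Sigma$ to be a union of spheres gives a 4-dimensional counterpart of the theorem of Hilden, Hirsch, and Montesinos.

\begin{corollary}\label{cor:spheres}
The manifold $X$ is a simple cover of $S^4$ branched over a union of immersed 2-spheres if and only if it contains a smoothly embedded characteristic 2-sphere of self-intersection $-\sigma(X)$. If it does, and $\chi(X)\geq 498$, then $X$ is a simple cover branched over a single immersed 2-sphere.
\end{corollary}

Conditions (i) and (ii) are classical necessary conditions, coming from the Riemann--Hurwitz formula and the formulas for the characteristic classes and signature of a branched cover \cite{brand,viro}. The content of Theorem \ref{thm:main} is that they are sufficient. The closest earlier result that we know of is an observation, which we recall from Gromov's survey \cite{gromov}, that Eliashberg's folding theorem \cite{eliashberg} presents parallelizable manifolds as branched covers of spheres. That approach bounds neither the degree nor the number of components of the branch set. We do not remove the nodes. They are unavoidable when $\Sigma$ is orientable and $\sigma(X)\neq 0$, and we do not know which 4-manifolds are branched over an embedded 2-knot or 2-link.

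The proof has two parts. In Section \ref{section:wrinkles}, we apply the wrinkling theorem of Eliashberg and Mishachev \cite{eliashberg-mishachev} to get a map $X\to S^4$ of the right degree which is ramified along $R$ and has finitely many wrinkles. We then replace each wrinkle by many small ramification spheres, each of which costs one extra sheet. This is a version of the chopping of wrinkles in \cite{eliashberg-mishachev}. What we need, and prove, is an absolute bound on how much the pieces overlap in $S^4$.

In Section \ref{section:sheets}, we remove the extra sheets and spheres. The overlap bound lets us cancel each extra sheet against a small ball elsewhere in $X$, at the price of an $S^1\times S^3$ summand. We then join each extra sphere to $R$ by a tube, chosen so that the induced surgery on the total space removes one of these summands.

By Theorem \ref{thm:main}, finding the simplest branch surface is a minimal genus problem in $X$. In Section \ref{section:examples}, we combine this with Seiberg--Witten theory. We find that the least genus of an orientable branch surface for the $K3$ surface is 9, and that being branched over spheres is not a homeomorphism invariant.

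\section{Preliminaries}\label{section:preliminaries}

\noindent Here we fix our conventions for branched covers and restate condition (ii) in terms of vector bundles. Everything is smooth, and $S^4=\R^4\cup\{\infty\}$.

\subsection{Simple Branched Covers}\label{subsection:covers}
Let $\nu\to R$ be a Euclidean plane bundle. Let $\nu^2$ be the plane bundle associated to $\nu$ by the homomorphism $O(2)\to O(2)$ which squares rotations and fixes complex conjugation. The formula $\zeta\mapsto\zeta^2$ defines a fiberwise map $q:\nu\to\nu^2$. A map $p$ from a 4-manifold to $S^4$ is \emph{ramified along} an embedded surface $R$ with normal bundle $\nu$ if, on some tubular neighborhood of $R$,
\begin{equation*}
p=i\circ q,
\end{equation*}
where $i$ is an immersion of a neighborhood of the zero section of $\nu^2$ into $S^4$. In particular, $p|_R$ is an immersion.

\begin{definition}
A map $p:X\to S^4$ is a \emph{simple branched cover} with ramification surface $R$ if it is ramified along $R$, it is an orientation-preserving local diffeomorphism on $X\setminus R$, and $p|_R$ is an embedding except for transverse double points.
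\end{definition}

In terms of monodromy, each meridian of the branch set $p(R)$ acts by a transposition, and the two transpositions at a node are disjoint. If $p$ has degree $d$, then a point $x\in S^4$ has $d-|R\cap p^{-1}(x)|$ preimages. This gives the Riemann--Hurwitz formula
\begin{equation}\label{eq:riemann-hurwitz}
\chi(X)=2d-\chi(R).
\end{equation}

\subsection{Characteristic Classes}\label{subsection:classes}
Let $R\subseteq X$ be any embedded surface, and identify a closed tubular neighborhood $N$ with the disk bundle of $\nu$. Over $N\setminus R$, the differential $dq$ is an isomorphism from $TX$ to $q^*T(\nu^2)$, where $T(\nu^2)$ is the tangent bundle of the total space. Let $E_R\to X$ be the oriented rank 4 bundle obtained by gluing $TX|_{X\setminus R}$ to $q^*T(\nu^2)|_N$ using $dq$. If $R$ is the ramification surface of a simple cover $p$, then $dp$ and $di$ give an isomorphism $E_R\cong p^*TS^4$, so $E_R$ is stably trivial.

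\begin{lemma}\label{lem:classes}
The bundle $E_R$ is stably trivial if and only if $R$ is characteristic and $R\cdot R=-\sigma(X)$.
\end{lemma}
\begin{proof}
Choose an orthogonal connection on $\nu$. Over $N$, it splits $TX$ and $E_R$ as the pullbacks of $TR\oplus\nu$ and $TR\oplus\nu^2$. At a point $\zeta\in\nu$, the map $dq$ is the identity on the first summand and multiplication by $2\zeta$ on the second. Hence $[E_R]-[TX]$ is pulled back from a universal difference class $\xi$ on the Thom space $MO(2)$.

Let $U$ and $e$ be the twisted Thom and Euler classes. The groups $\widetilde H^2(MO(2);\Z/2)$ and $\widetilde H^4(MO(2);\Q)$ are spanned by $U$ and $U\smile e$, respectively, and both inject into the cohomology of $MSO(2)=\CP^\infty$. There, $\xi$ becomes the real class underlying $\cO(2)-\cO(1)$. Thus $w_2(\xi)=U$ and $p_1(\xi)=3\,U\smile e$. By the signature theorem,
\begin{equation*}
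w_2(E_R)=w_2(X)+\PD[R],\qquad \langle p_1(E_R),[X]\rangle=3\sigma(X)+3\,R\cdot R.
\end{equation*}
An oriented bundle on $X$ with $w_2=0$ is stably trivial away from a point. It is therefore stably pulled back from $S^4$ by a degree one map, and so it is stably trivial exactly when $p_1=0$.
\end{proof}

We call a surface satisfying the conditions of Lemma \ref{lem:classes} \emph{admissible}.

\section{Wrinkles and Ramification Spheres}\label{section:wrinkles}

\noindent The goal of this section is to realize an admissible surface, together with some extra spheres, as a ramification surface. We write points of $\R^4$ as $(y,z)$ with $y\in\R^3$ and $z\in\R$. The closed ball of radius $\rho$ about $0\in\R^4$ is $B_\rho$.

\subsection{Wrinkled Covers}\label{subsection:wrinkled-covers}
The \emph{standard wrinkle} is the map
\begin{equation*}
w:\R^4\to\R^4,\qquad w(y,z)=\left(y,\ z^3+3(|y|^2-1)z\right).
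\end{equation*}
Its Jacobian determinant is $3(|y|^2+z^2-1)$. A \emph{wrinkle} of a map $g:M^4\to S^4$ is an open subset of $M$ on which $g$ is equivalent to $w$ near $B_1$. This means that $g\circ\phi=\psi\circ w$, where $\phi$ parameterizes the subset by an open neighborhood $W$ of $B_1$, and $\psi$ embeds an open set containing $w(W)$ into $S^4$. We call $\phi(B_1)$ the \emph{core} of the wrinkle and $\phi(\{|y|=1,\ z=0\})$ its \emph{equator}.

A \emph{formal immersion} is a bundle map $TM\to TS^4$ which is an isomorphism on each fiber. We use the following two $h$-principles.
\begin{enumerate}[label=(H\arabic*)]
\item \cite{phillips} If $M$ has no closed component, then every formal immersion is homotopic, through formal immersions, to the differential of an immersion.
\item \cite[Theorem~1.5A]{eliashberg-mishachev} Let $K\subseteq M$ be a closed subset with relatively compact complement. Suppose that there is a formal immersion on $M$ which, near $K$, is the differential of a map $f$. Then there is a map $g:M\to S^4$, equal to $f$ near $K$, which is a local diffeomorphism outside finitely many disjoint wrinkles.
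\end{enumerate}

\begin{definition}
A map $g:X\to S^4$ is a \emph{wrinkled cover} with ramification surface $R$ if it is ramified along $R$, it has finitely many disjoint wrinkles in $X\setminus R$, and it is an orientation-preserving local diffeomorphism on the complement $X^+$ of $R$ and the cores.
\end{definition}

\begin{lemma}\label{lem:wrinkled-cover}
Every admissible surface $R\subseteq X$ is the ramification surface of a wrinkled cover.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:classes}, $E_R\oplus\R$ is stably trivial. Its rank exceeds $\dim X$, so it is trivial. In an orthonormal trivialization, the unit section of $\R$ is a map $X\to S^4$. Taking orthogonal complements, we obtain a fiberwise isomorphism $\Phi:E_R\to TS^4$ covering this map.

Since $E_R|_R=T(\nu^2)|_R$, the restriction $\Phi|_R$ extends to a formal immersion on the total space of $\nu^2$. By (H1), this extension is homotopic to $di$ for some immersion $i:\nu^2\to S^4$. The fiberwise isomorphisms $\Phi|_N$ and $q^*(di)$ from $E_R|_N$ to $TS^4$ are homotopic over $R$, and hence over $N$. By homotopy extension, we may assume that they are equal.

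Now $\Phi$ is a formal immersion on $X\setminus R$ which equals $d(i\circ q)$ on $N\setminus R$. Apply (H2) to $M=X\setminus R$, with $K$ the part of $M$ in a smaller closed tubular neighborhood of $R$, and extend the resulting map over $R$ by $i\circ q$. The set $X^+$ is connected. After composing with a reflection of $S^4$ if necessary, the map therefore preserves orientation on $X^+$.
\end{proof}

\begin{remark}\label{rmk:general-position}
A wrinkled cover can be perturbed so that its restriction to the union of $R$ and the equators has only transverse double points. Near $R$, we may precompose $i$ with a compactly supported diffeomorphism close to the identity. Near a core, we may replace $\psi$ by a nearby embedding and interpolate on a shell around the core, where being a local diffeomorphism is an open condition. These changes realize every sufficiently small perturbation of the restriction. In particular, a wrinkled cover with no wrinkles can be perturbed to a simple branched cover.
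\end{remark}

\subsection{Filling a Cylinder}\label{subsection:cylinder}
A map defined on a subset of $\R^4$ is \emph{ascending} if it has the form $(y,z)\mapsto(y,f(y,z))$ with $\partial_zf>0$. An ascending map on a vertical cylinder must be higher on the top face than on the bottom face. We show that one ramification sphere removes this constraint. Let $S=\{|y|=1,\ z=0\}$ and $T=\R^3\times[-\frac12,\frac12]$.

\begin{lemma}\label{lem:model}
There is a map $v_0:T\to S^4$ with the following properties.
\begin{enumerate}[label=(\roman*)]
\item It is ramified along a round 2-sphere in $\R^3\times\{0\}$, which it maps diffeomorphically to $S$. Elsewhere it is an orientation-preserving local diffeomorphism.
\item The point $\infty$ has exactly one preimage.
\item It is ascending outside a compact subset of $\Int T$, and $v_0(y,\pm\frac12)=(y,\pm h_0(y))$ for a function $h_0$ with $h_0(0)<0$.
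\end{enumerate}
\end{lemma}
\begin{proof}
Write $r=|y|$ and $u=r^2+z^2$. Define
\begin{equation*}
\pi(y,z)=\tfrac12\left((1+u^{-1})\,y,\ (1-u^{-1})\,z\right),\qquad \pi(0)=\infty.
\end{equation*}
Off the axis $y=0$, use the coordinates $y/r\in S^2$ and $\zeta=r+iz$. Then $\pi$ is the product of the identity on $S^2$ with the map $\zeta\mapsto\frac12(\zeta+\zeta^{-1})$ of the right half-plane. The latter has a single critical point, a simple one at $\zeta=1$. On the axis, $d\pi$ is a positive scalar for $z\neq0$. Near the origin, the composition of $\pi$ with inversion in the unit sphere is
\begin{equation*}
(y,z)\longmapsto \frac{2\left((1+u)\,y,\ (u-1)\,z\right)}{1+u^2+2r^2-2z^2},
\end{equation*}
which is a local diffeomorphism. Thus $\pi|_T$ satisfies (i) and (ii).

The $\R^3$-component of $\pi$ is $a(r,z)\,y/r$, where $a=\frac r2(1+u^{-1})$. We have
\begin{equation*}
2u^2\,\partial_ra=u^2-u+2z^2,
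\end{equation*}
which is positive if $r>1$ or $z^2>\frac18$. By convex interpolation, choose a smooth function $\tilde a(r,z)$, odd in $r$, such that $\partial_r\tilde a>0$ everywhere and $\tilde a=a$ when $|r|\geq2$ or $|z|\geq\frac25$. Then $\Xi(y,z)=(\tilde a(r,z)\,y/r,\ z)$ is a diffeomorphism of $T$. Set $v_0=\pi\circ\Xi^{-1}$.

Outside a compact subset of $\Int T$, the map $v_0$ is an orientation-preserving local diffeomorphism which preserves $y$, so it is ascending. The formula for $v_0$ on $\partial T$ follows from the symmetry $z\mapsto -z$ of $\pi$, and $h_0(0)=-\frac34$.
\end{proof}

\begin{lemma}\label{lem:cylinder}
Let $Z=b\times[z_-,z_+]$, where $b\subseteq\R^3$ is a closed round ball. Let $f$ be a function on $Z$ with values in an interval $J$, such that $\partial_zf>0$ near $\partial Z$. Then there is a map $v:Z\to S^4$, equal to $(y,f)$ near $\partial Z$, with the following properties.
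\begin{enumerate}[label=(\roman*)]
\item It is ramified along the boundary of a 3-ball in $\Int Z$, which it maps diffeomorphically to an unknotted 2-sphere contained in $b\times J$. Elsewhere it is an orientation-preserving local diffeomorphism.
\item The point $\infty$ has exactly one preimage.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $f(y,z_\pm)=c(y)\pm h(y)$. The set $\{h\leq0\}$ is a compact subset of $\Int b$, and $h_0<0$ near $0$. Hence there is an orientation-preserving diffeomorphism $\tau:\R^3\to\Int b$ with
\begin{equation*}
\{h\leq0\}\subseteq\tau(\{h_0<0\}).
\end{equation*}
There is a function $\lambda:\R^3\to(0,\infty)$ such that
\begin{equation}\label{eq:lambda}
\lambda h_0<h\circ\tau.
\end{equation}
Indeed, a small constant works locally where $h\circ\tau>0$, a large constant works locally where $h_0<0$, and the condition is convex.

Choose a ball $b_0\subseteq\R^3$ so large that the compact set in Lemma \ref{lem:model}(iii) lies in the interior of $Z_0=b_0\times[-\frac12,\frac12]$. Note that $h_0>0$ outside $b_0$. Consider the orientation-preserving embedding
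\begin{equation*}
\R^4\to\R^4,\qquad (y,t)\longmapsto\left(\tau(y),\ c(\tau(y))+\lambda(y)\,t\right).
\end{equation*}
By the disk theorem, there is a diffeomorphism $\Gamma$ of $S^4$, fixing $\infty$, which agrees with this embedding on a ball containing $S\cup v_0(\partial Z_0)$ in its interior. Embed $Z_0$ in $\Int Z$ by the product of $\tau$ and an increasing affine map, and define $v=\Gamma\circ v_0$ on this copy of $Z_0$. This map is ascending near $\partial Z_0$.

We extend $v$ over the rest of $Z$ as an ascending map. Over a point of $b\setminus\tau(b_0)$, the last coordinate must go from $c-h$ to $c+h$, and $h>0$ there. Over a point $\tau(y)\in\tau(b_0)$, it must go from $c-h$ to $c-\lambda(y)h_0(y)$ below $Z_0$, and from $c+\lambda(y)h_0(y)$ to $c+h$ above $Z_0$. By \eqref{eq:lambda}, both of these are increases. So an ascending extension with the prescribed germs exists locally over $b$, and near $\partial b$ we use $f$ itself. A partition of unity on $b$ combines the local extensions.

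The branch sphere is $\Gamma(S)$. It is unknotted and lies on the graph of $c$, hence in $b\times J$. The remaining claims follow from Lemma \ref{lem:model}.
\end{proof}

\subsection{Chopping a Wrinkle}\label{subsection:chopping}
The essential point of the next proposition is that the constant in (iii) depends on neither $\rho$ nor $\delta$.

\begin{proposition}\label{prop:chopping}
Let $\rho>1$ and $\delta>0$. There are an integer $m$, a map $v:\R^4\to S^4$ equal to $w$ outside a compact subset of $\Int B_\rho$, and smooth convex closed 4-balls $\beta_1,\ldots,\beta_m\subseteq\R^4$ with the following properties.
\begin{enumerate}[label=(\roman*)]
\item The map $v$ is ramified along the boundaries of $m$ disjoint 3-balls in $\Int B_\rho$, and it maps each boundary diffeomorphically to an unknotted 2-sphere. Elsewhere it is an orientation-preserving local diffeomorphism. The point $\infty$ is a regular value with $m$ preimages.
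\item There are disjoint closed 4-balls $C_1,\ldots,C_m\subseteq\Int B_\rho$, disjoint from the ramification spheres, such that $v$ maps $C_j$ diffeomorphically onto $S^4\setminus\Int\beta_j$.
\item Each $\beta_j$ has diameter less than $6\delta$ and meets at most $242$ of the others.
\end{enumerate}
\end{proposition}
\begin{proof}
Write $w=(y,f)$. Fix $\rho_1\in(1,\rho)$ and a function $\theta\geq0$, supported in $B_{\rho_1}$, such that $\partial_zf+\theta>0$ everywhere. Set
\begin{equation*}
F(y,z)=f(y,z)+\int_{-\infty}^z\theta(y,s)\,ds,\qquad \Theta(y)=\int_{-\infty}^{\infty}\theta(y,s)\,ds.
\end{equation*}
The map $(y,F)$ is ascending. It agrees with $w$ below $B_{\rho_1}$, but is too high by $\Theta$ above $B_{\rho_1}$. We will subtract $\Theta$ in small steps near $z=0$.

Let $\{\kappa_i\}_{i\in\Z}$ be a partition of unity on $\R$ with $\kappa_i$ supported in $((i-1)\delta,(i+1)\delta)$, and set
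\begin{equation*}
\Theta_i(y)=\int_0^{\Theta(y)}\kappa_i(s)\,ds.
\end{equation*}
These functions are non-negative, they vanish for $i<0$, and their sum is $\Theta$. For small $\epsilon\in(0,\delta)$ and $\alpha\in\epsilon\Z^3$, let $b_\alpha$ be the closed ball of radius $\frac9{10}\epsilon$ about $\alpha$. The interiors of these balls cover $\R^3$, and each ball meets $27$ of the balls, including itself. Let $\{\chi_\alpha\}$ be a partition of unity with $\chi_\alpha$ supported in $\Int b_\alpha$.

From now on, we consider only the finitely many pairs $(i,\alpha)$ for which $\chi_\alpha\Theta_i\not\equiv0$. Let $m$ be their number. We take $\epsilon$ so small that, for each such pair, $b_\alpha\times[-\epsilon,\epsilon]$ lies in $\Int B_\rho$, and $F$ and $\Theta$ each vary by less than $\delta/2$ on this set. Choose disjoint closed intervals $I_{i,\alpha}\subseteq(-\epsilon,\epsilon)$, arranged in the lexicographic order of the pairs. Let $H_{i,\alpha}$ be a non-decreasing function going from $0$ to $1$ whose derivative is supported in $\Int I_{i,\alpha}$. Define
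\begin{equation*}
D(y,z)=\sum_{(i,\alpha)}\chi_\alpha(y)\,\Theta_i(y)\,H_{i,\alpha}(z),\qquad \tilde f=F-D.
\end{equation*}
We have $D=0$ for $z\leq-\epsilon$ and $D=\Theta$ for $z\geq\epsilon$. Hence $\tilde f=f$ outside a compact subset of $\Int B_\rho$. Moreover, $\partial_z\tilde f>0$ outside a compact subset of the interiors of the disjoint cylinders $Z_{i,\alpha}=b_\alpha\times I_{i,\alpha}$.

Next, we estimate $\tilde f$ on $Z_{i,\alpha}$. Since $\Theta_i$ does not vanish identically on $b_\alpha$, we have $\Theta>(i-\frac32)\delta$ throughout $b_\alpha$. By the ordering of the intervals, on $Z_{i,\alpha}$ we have
\begin{equation*}
(i-\tfrac32)\delta<\min\{\Theta,(i-1)\delta\}\leq\sum_{k<i}\Theta_k\leq D\leq\sum_{k\leq i}\Theta_k\leq(i+1)\delta.
\end{equation*}
Therefore $\tilde f(Z_{i,\alpha})$ lies in the closed interval $J_{i,\alpha}$ of length $4\delta$ centered at $F(\alpha,0)-i\delta$.

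Suppose that the boxes $b_\alpha\times J_{i,\alpha}$ and $b_{\alpha'}\times J_{i',\alpha'}$ meet. Then $b_\alpha$ meets $b_{\alpha'}$, so $|F(\alpha,0)-F(\alpha',0)|<\delta$, and hence $|i-i'|\leq4$. So each box meets at most $27\cdot9-1=242$ others. Let $\beta_{i,\alpha}$ be a smooth convex ball containing the box $b_\alpha\times J_{i,\alpha}$ in its interior. If these balls are close enough to the boxes, then (iii) holds.

Define $v$ to be $(y,\tilde f)$ outside the cylinders, and fill in each cylinder using Lemma \ref{lem:cylinder}. This gives (i). Let $C_{i,\alpha}$ be the set of points of $Z_{i,\alpha}$ which $v$ sends into the ball $S^4\setminus\Int\beta_{i,\alpha}$. This ball contains no point of $v(\partial Z_{i,\alpha})$ and no critical value of $v|_{Z_{i,\alpha}}$. Thus $C_{i,\alpha}$ is a covering space of it. The covering has one sheet, because $\infty$ has one preimage in $Z_{i,\alpha}$. This gives (ii).
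\end{proof}

Proposition \ref{prop:chopping} can be applied to any wrinkle $g\circ\phi=\psi\circ w$ of a wrinkled cover. The set
\begin{equation*}
w(B_1)=\{(y,t):|y|\leq1,\ |t|\leq2(1-|y|^2)^{3/2}\}
\end{equation*}
is star-shaped, and it has arbitrarily small neighborhoods which are smooth closed balls. By the disk theorem, some diffeomorphism $\Psi$ of $S^4$ agrees with $\psi$ near $w(B_1)$. For any $\rho>1$ close enough to $1$ and any $\delta>0$, we may then replace $g$ on $\phi(B_\rho)$ by $\Psi\circ v\circ\phi^{-1}$. We call this operation \emph{chopping} the wrinkle. It produces a wrinkled cover with one wrinkle fewer and $m$ more ramification spheres. Counting preimages of $\Psi(\infty)$ in $\phi(B_\rho)$ shows that it raises the degree by $m$.

\begin{proposition}\label{prop:extra-spheres}
Let $R\subseteq X$ be admissible.
\begin{enumerate}[label=(\roman*)]
\item There is a simple branched cover $X\to S^4$ whose ramification surface is the union of $R$ with the boundaries of finitely many disjoint 3-balls in $X\setminus R$. Each extra sphere maps diffeomorphically to an unknotted sphere.
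\item Every wrinkled cover with ramification surface $R$ has degree $\frac12(\chi(X)+\chi(R))$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $g$ be a wrinkled cover with ramification surface $R$; one exists by Lemma \ref{lem:wrinkled-cover}. Chopping all of its wrinkles and applying Remark \ref{rmk:general-position} proves (i). If this adds $n$ spheres in total, then \eqref{eq:riemann-hurwitz} reads
\begin{equation*}
\chi(X)=2(\deg g+n)-\chi(R)-2n,
\end{equation*}
which proves (ii).
\end{proof}

\section{Sheets and Handles}\label{section:sheets}

\noindent Proposition \ref{prop:extra-spheres}(i) gives no control on the number of extra spheres. We now show that, in high degree, they can all be eliminated.

\subsection{Cancelling Sheets}\label{subsection:cancelling}

\begin{proposition}\label{prop:cancelling}
Let $g:X\to S^4$ be a wrinkled cover of degree $d\geq250$ with ramification surface $R$ and with at least one wrinkle. For some $m$, there is a wrinkled cover $X\mathbin{\#}m(S^1\times S^3)\to S^4$ of degree $d$, with one wrinkle fewer, whose ramification surface is the disjoint union of a copy of $R$ and $m$ spheres.
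\end{proposition}
\begin{proof}
By Remark \ref{rmk:general-position}, we may assume that every point of $S^4$ has at most two preimages in the union of $R$ and the equators. The fibers of $g$ are finite, and the local degrees at the points of any fiber sum to $d$. The local degree is $1$ on $X^+$ and $2$ on $R$. On the core of a wrinkle, it is $-1$ in the interior, $1$ on the equator, and $0$ on the rest of the boundary. It follows that every point of $S^4$ has at least $d-4$ preimages in $X^+$.

Hence $S^4$ has a finite cover by open balls $V$, each of which has $d-4$ disjoint lifts with compact closure in $X^+$. Let $G\subseteq X^+$ be a compact set containing all of these lifts, and let $\ell$ be a Lebesgue number of the cover. Choose a wrinkle, with maps $\phi$ and $\Psi$ as in Subsection \ref{subsection:chopping}. Chop it, taking $\rho$ so close to $1$ that $\phi(B_\rho)$ misses $G$, and $\delta$ so small that each ball $A_j=\Psi(\beta_j)$ has diameter less than $\ell/3$. The resulting wrinkled cover $g'$ has degree $d+m$ and agrees with $g$ near $G$.

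We claim that $A_1,\ldots,A_m$ have pairwise disjoint lifts $\tilde A_j\subseteq G$. Suppose that $\tilde A_k$ has been chosen for $k<j$. The union of $A_j$ and all the $A_k$ which meet it lies in a single ball $V$. Suppose that $A_k$ meets $A_j$, and that $\tilde A_k$ meets one of the $d-4$ lifts of $V$. Then $\tilde A_k$ is contained in that lift, since two sections of the local diffeomorphism $g|_{X^+}$ over the connected set $A_k$ coincide if they agree at one point. So each such $k$ rules out at most one lift of $V$. There are at most $242$ such $k$, and $d-4>242$, so some lift of $V$ remains. Take $\tilde A_j$ to be the lift of $A_j$ which it contains. This proves the claim.

The $2m$ balls $\phi(C_j)$ and $\tilde A_j$ are pairwise disjoint, and they miss the ramification surface and the cores of $g'$. Remove their interiors. The spheres $\partial\phi(C_j)$ and $\partial\tilde A_j$ both map diffeomorphically to $\partial A_j$, and we glue them by identifying points with the same image. The remaining collar of $\partial\phi(C_j)$ maps to the inside of $A_j$, while that of $\partial\tilde A_j$ maps to the outside. So the induced map is an orientation-preserving local diffeomorphism across the seam.

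Each gluing takes a connected sum with $S^1\times S^3$. Each also lowers the degree by one, since $\phi(C_j)$ and $\tilde A_j$ together cover $S^4$ once. The result is the required wrinkled cover.
\end{proof}

\subsection{Joining Components}\label{subsection:joining}
It is well known that adding a suitable tube to a branch set changes the total space by surgery on a circle; see \cite{montesinos78,akbulut-kirby}. We need to know that the circle can be prescribed independently of the components being joined.

Let $p:X\to S^4$ be a simple branched cover of degree $d\geq3$ with branch set $\Delta$, and let $R_1,R_2,\ldots$ be the components of its ramification surface. Fix $x_0\in S^4\setminus\Delta$, with fiber $\{x_1,\ldots,x_d\}$. A \emph{tether} is a path from $x_0$ to a non-nodal point of $\Delta$ which is otherwise disjoint from $\Delta$. Exactly two lifts of a tether share an endpoint, and this endpoint lies on some $R_k$. These two lifts form a path between two distinct points of the fiber. Let $\cP_k$ be the set of homotopy classes rel endpoints in $X$ of the paths through $R_k$ obtained in this way, with either orientation.

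\begin{lemma}\label{lem:paths}
For every $k$, the set $\cP_k$ contains every homotopy class of paths between two distinct points of the fiber.
\end{lemma}
\begin{proof}
Let $\cP=\bigcup_k\cP_k$. Suppose that a tether gives a class $a\in\cP$ from $x_i$ to $x_j$. Consider the meridian loop which follows the tether, circles $\Delta$ once, and returns. Its lifts starting at $x_i$ and $x_j$ represent $a$ and $a^{-1}$, and its other lifts are null-homotopic in $X$. This has two consequences.

First, every path between points of the fiber is homotopic to a product of elements of $\cP$. Indeed, the path can be pushed off $p^{-1}(\Delta)$, and meridian loops generate $\pi_1(S^4\setminus\Delta)$. Second,
\begin{equation}\label{eq:slide}
\text{if $a\in\cP$, $b\in\cP_k$, and $ab$ is defined and has distinct endpoints, then $ab\in\cP_k$.}
\end{equation}
A tether for $ab$ is the meridian loop for $a$ followed by a tether for $b$.

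We first show that any product $a_1\cdots a_n$ of elements of $\cP$ which has distinct endpoints lies in $\cP$. Suppose $n>1$. If some $a_sa_{s+1}$ has distinct endpoints, then \eqref{eq:slide} shortens the product. Otherwise, $n\geq3$ and the factors go back and forth between two points, with $a_1$ going from $x_i$ to $x_j$. Since $X$ is connected and $d\geq3$, some $e\in\cP$ goes from one of these points to a third point. By \eqref{eq:slide}, we may assume that $e$ starts at $x_j$. Then
\begin{equation*}
a_1a_2a_3=(a_1e)\left((e^{-1}a_2)\,a_3\right),
\end{equation*}
and every product formed on the right has distinct endpoints. So $a_1a_2a_3\in\cP$, and again the product is shortened. By induction, $\cP$ contains every class with distinct endpoints.

Now take any $b\in\cP_k$, say from $x_i$ to $x_j$. A class $c$ from a third point to $x_j$ can be written as $(cb^{-1})b$, so $c\in\cP_k$ by \eqref{eq:slide}. Repeating the argument with $c$ in place of $b$, we see that $\cP_k$ contains every class with distinct endpoints which ends at $x_j$. The inverses of these classes end at all the other points of the fiber, so the same conclusion holds for every endpoint.
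\end{proof}

\begin{proposition}\label{prop:joining}
Let $p:X\mathbin{\#}(S^1\times S^3)\to S^4$ be a simple branched cover of degree $d\geq3$, and let $R_1\neq R_2$ be components of its ramification surface. Then $X$ has a simple branched cover of degree $d$ whose ramification surface is obtained, up to diffeomorphism, by replacing $R_1\sqcup R_2$ with $R_1\mathbin{\#}R_2$.
\end{proposition}
\begin{proof}
By Lemma \ref{lem:paths}, there are classes $a_1\in\cP_1$ and $a_2\in\cP_2$ from $x_1$ to $x_2$ such that $a_1a_2^{-1}$ is freely homotopic to $S^1\times\{*\}$. After a homotopy, their tethers form an embedded arc which meets $\Delta$ only at its endpoints, where it is normal to $\Delta$. The arc has a ball neighborhood $Q\cong D^2\times D^2$ meeting $\Delta$ in two parallel disks, and the meridians of these disks act by the same transposition. Hence $p^{-1}(Q)$ consists of $d-2$ balls and the double cover of $Q$ branched along the two disks. This double cover is a copy of $S^1\times B^3$ whose core represents $a_1a_2^{-1}$. Homotopic embedded circles in a 4-manifold are isotopic, so the complement of its interior is $X\mathbin{\#}(S^1\times B^3)$.

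Replace the two disks by the annulus obtained by pushing the untwisted band between their boundaries into $Q$. The double cover of $Q$ branched along this annulus is $S^2\times D^2$ \cite{akbulut-kirby}, and it restricts to the same branched cover of $\partial Q$ as before. Substituting it for the old double cover gives a simple branched cover of degree $d$ with the stated ramification surface. The total space is
\begin{equation*}
X\mathbin{\#}\left(S^1\times B^3\cup_{S^1\times S^2}S^2\times D^2\right)
\end{equation*}
for some gluing map. Every diffeomorphism of $S^1\times S^2$ extends over $S^1\times B^3$ \cite{gluck}, so the second summand is $S^4$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{subsection:the-proof}
Conditions (i) and (ii) are necessary by \eqref{eq:riemann-hurwitz} and Lemma \ref{lem:classes}.

Conversely, suppose that they hold. By Lemma \ref{lem:wrinkled-cover}, there is a wrinkled cover $X\to S^4$ with ramification surface $R\cong\Sigma$. By Proposition \ref{prop:extra-spheres}(ii) and condition (i), its degree is $d$. Proposition \ref{prop:cancelling} preserves the degree, so we may apply it once for each wrinkle. After the perturbation of Remark \ref{rmk:general-position}, we obtain a simple branched cover
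\begin{equation*}
X\mathbin{\#}n(S^1\times S^3)\longrightarrow S^4
\end{equation*}
of degree $d$, for some $n\geq0$, whose ramification surface is the disjoint union of a copy of $\Sigma$ and exactly $n$ spheres. Now apply Proposition \ref{prop:joining} $n$ times, each time joining one of the extra spheres to a component of the non-empty surface $\Sigma$. Each application removes one sphere and one $S^1\times S^3$ summand. The result is a simple branched cover $X\to S^4$ of degree $d$ whose ramification surface is diffeomorphic to $\Sigma$. \qed

\begin{proof}[Proof of Corollary \ref{cor:spheres}]
Suppose that the ramification surface of a simple cover is a union of spheres. It is admissible by Lemma \ref{lem:classes}, and tubing its components together in $X$ gives an admissible sphere. (If it is empty, take the boundary of a 3-ball.)

Conversely, let $R$ be an admissible sphere. Proposition \ref{prop:extra-spheres}(i) gives a simple cover ramified along a union of spheres. In particular, $\chi(X)$ is even by \eqref{eq:riemann-hurwitz}. If $\chi(X)\geq498$, then Theorem \ref{thm:main} applies with $\Sigma=S^2$ and $d=\frac12\chi(X)+1$.
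\end{proof}

\begin{remark}
We have not tried to optimize the constant $250$, but some lower bound on $d$ is needed. The boundaries of three disjoint 3-balls in $T^4$ satisfy (i) and (ii) with $d=3$, whereas every branched cover $T^4\to S^4$ has degree at least $4$ \cite{berstein-edmonds}. Likewise, \eqref{eq:riemann-hurwitz} shows that a simple cover branched over a single sphere has $\chi(X)\geq2$.
\end{remark}

\section{Examples}\label{section:examples}

We say that $X$ is \emph{branched over spheres} if it satisfies the equivalent conditions in the first sentence of Corollary \ref{cor:spheres}. We begin with some manifolds which have this property.

\begin{example}[Spin Manifolds of Signature Zero]
If $X$ is spin and $\sigma(X)=0$, then the boundary of a 3-ball is admissible. For instance, the product of two closed orientable surfaces of genera $g$ and $h$ is a simple cover of $S^4$ branched over a single immersed sphere whenever $(g-1)(h-1)\geq125$.

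A closed oriented hyperbolic 4-manifold has signature zero, positive Euler characteristic, and infinite residually finite fundamental group. It also has a stably parallelizable finite cover \cite{sullivan}. Hence it has a finite cover which is branched over a single immersed sphere.
\end{example}

\begin{example}[Orientable Branch Surfaces]
Every class in $H_2(X;\Z)$ is represented by an embedded oriented surface. So $X$ is a simple cover with orientable ramification surface if and only if $w_2(X)$ has an integral lift of square $-\sigma(X)$. Characteristic vectors have square congruent to $\sigma(X)$ modulo $8$, and in an indefinite unimodular form every such square occurs. The condition therefore holds exactly when $\sigma(X)\equiv0\pmod4$ and the intersection form is indefinite or has rank zero.
\end{example}

Obstructions come from gauge theory. The first is an inequality stronger than the one in the $11/8$-conjecture, and it does not require $X$ to be spin.

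\begin{proposition}
If $X$ is branched over spheres and $\sigma(X)\neq0$, then $8$ divides $\sigma(X)$ and
\begin{equation*}
b_2(X)\geq\tfrac32|\sigma(X)|+4.
\end{equation*}
\end{proposition}
\begin{proof}
Admissibility is unchanged by reversing the orientation of $X$, so we may assume $n=-\sigma(X)>0$. Blow up $n-1$ points of an admissible sphere. The proper transform is a characteristic sphere of square $1$. Blowing it down gives a spin manifold $X'$ with $\sigma(X')=-2n$ and $b^+(X')=b^+(X)-1$. By Rokhlin's theorem, $8$ divides $n$. By Furuta's theorem \cite{furuta}, together with Donaldson's in the definite case, $b^+(X')\geq\frac18|\sigma(X')|+1$. Thus $b^+(X)\geq\frac n4+2$, and $b_2(X)=2b^+(X)+n\geq\frac32n+4$.
\end{proof}

The remaining examples use the adjunction inequality \cite[Theorem~2.4.8]{gompf-stipsicz} in the following form. Suppose that $b^+(X)>1$ and that $X$ has a non-zero Seiberg--Witten invariant. If $R\subseteq X$ is a connected oriented surface in a non-torsion homology class with $R\cdot R\geq0$, then
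\begin{equation}\label{eq:adjunction}
2g(R)-2\geq R\cdot R.
\end{equation}

\begin{example}[The $K3$ Surface]
Suppose that a simple cover $K3\to S^4$ has an orientable ramification surface of total genus $g$. Tubing its components together gives a connected oriented surface of genus $g$ and square $16$. By \eqref{eq:adjunction}, $g\geq9$. On the other hand, a smooth quadric section of a quartic surface in $\CP^3$ has genus $9$ and square $16$. It is characteristic, because its class is even and $K3$ is spin. By Proposition \ref{prop:extra-spheres}, the least total genus of an orientable branch surface for a simple cover $K3\to S^4$ is exactly $9$. By Theorem \ref{thm:main}, this genus is attained in every degree $d\geq250$, by the union of a genus $9$ surface and $d-4$ spheres.
\end{example}

\begin{example}[Exotic Pairs]
Let $X_n=\#^n(\CP^2\mathbin{\#}\overline{\CP}{}^2)$. The connected sum of one projective line from each of the $2n$ summands is a characteristic sphere of square zero. So $X_n$ is branched over spheres, and over a single sphere if $n\geq248$.

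For odd $n\geq9$, Baykur and Hamada \cite{baykur-hamada} construct a symplectic manifold $X_n'$ homeomorphic to $X_n$. It has a non-zero Seiberg--Witten invariant \cite{taubes}. Its intersection form is odd, so an admissible sphere in $X_n'$ would represent a non-torsion class of square zero, contradicting \eqref{eq:adjunction}.
\end{example}

The last example shows that the answer to the existence problem depends on the smooth structure.

\begin{corollary}
There are homeomorphic closed simply connected 4-manifolds $X$ and $X'$ such that $X$ is a simple cover of $S^4$ branched over a single immersed 2-sphere, while $X'$ is not a simple cover of $S^4$ branched over any union of immersed 2-spheres.
\end{corollary}

\begin{thebibliography}{Mon78}

\bibitem[AK80]{akbulut-kirby}
S.~Akbulut and R.~Kirby, \emph{Branched covers of surfaces in 4-manifolds}, Math. Ann. \textbf{252} (1980), 111--131.

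\bibitem[Ale20]{alexander}
J.~W. Alexander, \emph{Note on Riemann spaces}, Bull. Amer. Math. Soc. \textbf{26} (1920), 370--373.

\bibitem[BE78]{berstein-edmonds}
I.~Berstein and A.~L. Edmonds, \emph{The degree and branch set of a branched covering}, Invent. Math. \textbf{45} (1978), 213--220.

\bibitem[BH23]{baykur-hamada}
R.~\.I. Baykur and N.~Hamada, \emph{Exotic 4-manifolds with signature zero}, arXiv:2305.10908.

\bibitem[Bra79]{brand}
N.~Brand, \emph{Necessary conditions for the existence of branched coverings}, Invent. Math. \textbf{54} (1979), 1--10.

\bibitem[Eli70]{eliashberg}
Y.~Eliashberg, \emph{On singularities of folding type}, Math. USSR Izv. \textbf{4} (1970), 1119--1134.

\bibitem[EM97]{eliashberg-mishachev}
Y.~Eliashberg and N.~Mishachev, \emph{Wrinkling of smooth mappings and its applications. I}, Invent. Math. \textbf{130} (1997), 345--369.

\bibitem[Fur01]{furuta}
M.~Furuta, \emph{Monopole equation and the $\frac{11}{8}$-conjecture}, Math. Res. Lett. \textbf{8} (2001), 279--291.

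\bibitem[Glu62]{gluck}
H.~Gluck, \emph{The embedding of two-spheres in the four-sphere}, Trans. Amer. Math. Soc. \textbf{104} (1962), 308--333.

\bibitem[Gro14]{gromov}
M.~Gromov, \emph{Manifolds: where do we come from? What are we? Where are we going?}, in The Poincar\'e Conjecture, Clay Math. Proc. \textbf{19}, Amer. Math. Soc., 2014.

\bibitem[GS99]{gompf-stipsicz}
R.~E. Gompf and A.~I. Stipsicz, \emph{4-manifolds and Kirby calculus}, Grad. Stud. Math. \textbf{20}, Amer. Math. Soc., 1999.

\bibitem[Hil74]{hilden}
H.~M. Hilden, \emph{Every closed orientable 3-manifold is a 3-fold branched covering space of $S^3$}, Bull. Amer. Math. Soc. \textbf{80} (1974), 1243--1244.

\bibitem[Hir74]{hirsch}
U.~Hirsch, \emph{\"Uber offene Abbildungen auf die 3-Sph\"are}, Math. Z. \textbf{140} (1974), 203--230.

\bibitem[IP02]{iori-piergallini}
M.~Iori and R.~Piergallini, \emph{4-manifolds as covers of the 4-sphere branched over non-singular surfaces}, Geom. Topol. \textbf{6} (2002), 393--401.

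\bibitem[Mon74]{montesinos74}
J.~M. Montesinos, \emph{A representation of closed, orientable 3-manifolds as 3-fold branched coverings of $S^3$}, Bull. Amer. Math. Soc. \textbf{80} (1974), 845--846.

\bibitem[Mon78]{montesinos78}
J.~M. Montesinos, \emph{4-manifolds, 3-fold covering spaces and ribbons}, Trans. Amer. Math. Soc. \textbf{245} (1978), 453--467.

\bibitem[Phi67]{phillips}
A.~Phillips, \emph{Submersions of open manifolds}, Topology \textbf{6} (1967), 171--206.

\bibitem[Pie95]{piergallini}
R.~Piergallini, \emph{Four-manifolds as 4-fold branched covers of $S^4$}, Topology \textbf{34} (1995), 497--508.

\bibitem[PZ16]{piergallini-zuddas}
R.~Piergallini and D.~Zuddas, \emph{On branched covering representation of 4-manifolds}, arXiv:1602.07459.

\bibitem[Sul79]{sullivan}
D.~Sullivan, \emph{Hyperbolic geometry and homeomorphisms}, in Geometric Topology (Athens, Ga., 1977), Academic Press, 1979, 543--555.

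\bibitem[Tau94]{taubes}
C.~H. Taubes, \emph{The Seiberg--Witten invariants and symplectic forms}, Math. Res. Lett. \textbf{1} (1994), 809--822.

\bibitem[Vir84]{viro}
O.~Ya. Viro, \emph{The signature of a branched covering}, Mat. Zametki \textbf{36} (1984), 549--557.

\end{thebibliography}

\end{document}
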